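\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vep}{\varepsilon}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Exact large deviations for general thinned L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A\"id\'ekon, van der Hofstad, Kliem and van Leeuwaarden determined, up to a factor $1+o(1)$, the probability that a thinned L\'evy process with jumps $i^{-1/(\tau-1)}$, $\tau\in(3,4)$, is positive at a large time. We prove an expansion to all orders, uniformly over all nonnegative levels. We allow a Brownian component and arbitrary jump sizes, subject to a lower bound on the small jumps. In the same generality we find exact asymptotics for the density and the tail of the hitting time of zero, and for the tail of the largest block of the associated multiplicative coalescent. The main tool for the hitting time is a two-sided ballot inequality for exponential clocks with unequal rates. For power laws the results cover all $\tau\in(2,4)$. When $\tau\le3$ the speed changes, and staying positive becomes much less likely than ending positive.
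\end{abstract}

\noindent{\bf MSC subject classification.} 60F10, 60C05, 05C80.

\section{Introduction}

We study rare events for the thinned L\'evy process
\begin{equation}\label{S}
\SS_t=c_1+\beta t+\sqrt\kappa\,W_t-\tfrac12\kappa t^2+\sum_{i\ge2}c_i[\II_i(t)-c_it],\qquad t\ge0 .
\end{equation}
The parameters are $\beta\in\R$, $\kappa\ge0$, and a sequence $c_1\ge c_2\ge\dots\ge0$ with $c_1>0$ and $\sum c_i^3<\infty$. The process $W$ is a standard Brownian motion, $\II_i(t)=\indic{T_i\le t}$ with $T_i$ exponential of rate $c_i$, and all of these are independent. Unless indicated otherwise, sums run over the $i\ge2$ with $c_i>0$. Let
\[
H=\inf\{t\ge0\colon\SS_t=0\}.
\]

Processes of this form encode the eternal multiplicative coalescents of Aldous and Limic \cite{AL}. We speak of the \emph{power-law case} when $\kappa=0$ and $c_i=i^{-\alpha}$ with $\alpha=1/(\tau-1)$. For $\tau\in(3,4)$, the time $H$ is then, up to scaling, the limiting size of the cluster of the heaviest vertex in a critical rank-1 random graph \cite{BHL}. For these exponents, A\"id\'ekon, van der Hofstad, Kliem and van Leeuwaarden \cite[Theorem 1.1]{AHKL} proved that
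\begin{equation}\label{old}
\prob(\SS_u>0)=\frac{D+o(1)}{u^{(\tau-1)/2}}\exp\Big(-Iu^{\tau-1}+u^{\tau-1}\sum_{i+j\ge1}\kappa_{ij}u^{-i(\tau-2)-j(\tau-3)}\Big)
\end{equation}
for certain constants $D,I,\kappa_{ij}$. Van der Hofstad, Kliem and van Leeuwaarden \cite{HKL} obtained the same formula, with another constant in place of $D$, for $\prob(H>u)$ and for the tail of the largest cluster. Both papers replace sums by integrals with an error $o(1)$, and this uses the exact values $c_i=i^{-\alpha}$.

Throughout this paper we assume only the following two conditions:
\begin{gather}
\kappa>0\quad\text{or}\quad\beta<\sum c_i^2\le\infty,\tag{A1}\\
\liminf_{\vep\downarrow0}\ \vep^{\delta-2}\Big(\kappa+\sum_{c_i\le\vep}c_i^3\Big)>0\quad\text{for some }\delta\in(0,2].\tag{A2}
\end{gather}
Condition (A1) just excludes nondecreasing paths. Condition (A2) is Orey's condition \cite{Orey} for the process before thinning. It holds when $\kappa>0$. Summing over $i\ge(C/\vep)^{1/a}$ shows that it also holds when $C^{-1}i^{-a'}\le c_i\le Ci^{-a}$ with $3a'-1<2a$. This covers all cube-summable regularly varying sequences of index $-\alpha\in(-1,-\frac13]$. Since $c_i\le Ci^{-1/3}$ always holds, it also covers every sequence with $\liminf_i i^{1/2}c_i>0$, however irregular.

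Let $K(u,\lambda)=\log\expec[\e^{\lambda\SS_u}]$. Given a level $z$, let $\lambda=\lambda(u,z)$ solve $\partial_\lambda K(u,\lambda)=z$, and put
\begin{equation}\label{notation}
\sigma^2=\partial_\lambda^2K,\qquad\rho_r=\sigma^{-r}\partial_\lambda^rK,\qquad N=\lambda^2\sigma^2,\qquad\eta=N^{-1/2}\log\lambda .
\end{equation}

\begin{Theorem}[Complete expansion for the tail of $\SS_u$]\label{thm-S}
Fix $m\ge1$ and $\theta_0\in(0,\frac14]$. As $u\to\infty$, uniformly in $z\ge\partial_\lambda K(u,\theta_0u)$, and in particular uniformly in $z\ge0$,
\[
\prob(\SS_u>z)=\frac{\e^{K(u,\lambda)-\lambda z}}{\sqrt{2\pi N}}\Big(1+b_1+\dots+b_{m-1}+O(\eta^{2m})\Big).
\]
Here $\eta=O(u^{-(1+\delta)/2}\log u)$ and $b_k=O(\eta^{2k})$. The $b_k$ are the universal polynomials in $N^{-1/2},\rho_3,\rho_4,\dots$ defined in \eqref{bk}. The first is $b_1=\frac18\rho_4-\frac5{24}\rho_3^2-\frac12\rho_3N^{-1/2}-N^{-1}$.
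\end{Theorem}

For the hitting time we take $z=0$, so that $\lambda=\lambda(u,0)$ and $\sigma$ are functions of $u$. Define
\begin{equation}\label{pi}
w(y)=\frac y{\e^y-1},\qquad y_i=uc_i,\qquad w_i=w(y_i),\qquad q_i=1-p_i=\frac1{1+\e^{\lambda c_i}(\e^{y_i}-1)},
\end{equation}
and
\begin{equation}\label{mu}
\Phi(u)=-K(u,\lambda(u,0)),\qquad \mu(u)=\frac{c_1}u+\frac{\kappa u}2+\frac1u\sum c_ip_i(1-w_i).
\end{equation}

\begin{Theorem}[Density and tail of the hitting time]\label{thm-H}
The time $H$ is a.s.\ finite and has a density $f_H$. As $u\to\infty$,
\begin{align}
f_H(u)&=\frac{\mu\,\e^{-\Phi}}{\sqrt{2\pi}\,\sigma}\Big(1+O\big(\sqrt{u^{-1}\log u}\big)\Big),\label{dens}\\
\prob(H>u)&=\frac{\mu\,\e^{-\Phi}}{\sqrt{2\pi}\,\sigma\Phi'}\Big(1+O\big(\sqrt{u^{-1}\log u}\big)\Big).\label{tail}
\end{align}
Consequently, $\prob(H>u\mid\SS_u>0)\sim\lambda\mu/\Phi'$.
\end{Theorem}

A series for $\Phi'$ is given in \eqref{Psi}. Next suppose that $\kappa>0$ or $\sum c_i^2=\infty$. Let $\II_1$ be a further independent indicator process, with rate $c_1$. Let $\gamma$ be the length of the longest excursion of $t\mapsto\SS_t-c_1+c_1\II_1(t)$ above its past minimum. By \cite{AL}, $\gamma$ is distributed as the largest block, at time $\beta+c_1^2$, of the eternal multiplicative coalescent with parameters $(\kappa,0,(c_i)_{i\ge1})$.

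\begin{Theorem}[Tail of the largest block]\label{thm-max}
Suppose that $\kappa>0$ or $\sum c_i^2=\infty$. For every $u>0$,
\[
(1-\e^{-c_1u})\,\prob(\gamma>u)\le\prob(H>u)\le\prob(\gamma>u).
\]
In particular, \eqref{tail} also holds for $\prob(\gamma>u)$.
\end{Theorem}

We finally evaluate these formulas in the power-law case. For $\tau\in(3,4)$ we take from \cite{AHKL} the quantities
\[
\Lambda(\theta)=(\tau-1)\int_0^\infty\Big[\log\big(\e^{-y}+\e^{\theta y}(1-\e^{-y})\big)-\theta y^2\Big]\frac{dy}{y^\tau},\qquad
\vep_u=\frac{\zeta(\alpha)}{u^{\tau-2}}+\frac{\beta+1-\zeta(2\alpha)}{u^{\tau-3}},
\]
where $\zeta$ is the Riemann zeta function. The proofs of \cite[Lemmas 3.5 and 3.6]{AHKL} show that $\Lambda$ is smooth on $(0,\infty)$, with $\Lambda''>0$, $\Lambda'(0)<0$ and $\Lambda'(\infty)=\infty$. For $a>\Lambda'(0)$, let $\vartheta(a)>0$ solve $\Lambda'(\vartheta)=a$, and let $\Lambda^*(a)=a\vartheta(a)-\Lambda(\vartheta(a))$. Put $\theta^*=\vartheta(0)$ and $I=\Lambda^*(0)>0$.

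\begin{Theorem}[Power laws with $\tau\in(2,4)$]\label{thm-power}
Consider the power-law case, and let $u\to\infty$.

\noindent{\rm(a)} Let $\tau\in(3,4)$ and $n=u^{\tau-1}$. There are smooth functions $D_k$, with $D_0=(2\pi\vartheta^2\Lambda''(\vartheta))^{-1/2}$, such that for every $m\ge1$, locally uniformly in $a>\Lambda'(0)$,
\begin{equation}\label{full}
\prob(\SS_u>au^{\tau-2})=\frac{\e^{-n\Lambda^*(a-\vep_u)}}{\sqrt n}\Big(\sum_{k=0}^{m-1}\frac{D_k(a-\vep_u)}{n^k}+O(n^{-m})\Big).
\end{equation}
Moreover,
\begin{equation}\label{ratio}
\prob(H>u\mid\SS_u>0)\to\frac{\theta^*}I\int_0^\infty\frac{\e^{\theta^*y}(\e^y-1-y)}{1+\e^{\theta^*y}(\e^y-1)}\,\frac{dy}{y^{\tau-1}}.
\end{equation}
{\rm(b)} Let $\tau=3$. Then
\[
-\log\prob(\SS_u>0)\sim u^2(\log u)^2\log\log u,\qquad\prob(H>u\mid\SS_u>0)\sim\frac{\log\log u}{2\log u}.
\]
{\rm(c)} Let $\tau\in(2,3)$ and $d=\sum c_i^2-\beta$, which is positive by {\rm(A1)}. Then
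\begin{align*}
-\log\prob(\SS_u>0)&\sim\frac{3-\tau}{\tau-2}\Big(\frac{(\tau-2)d}{\tau-1}\,u\Big)^{(\tau-1)/(\tau-2)}\log u,\\
\prob(H>u\mid\SS_u>0)&\sim\frac{(\tau-1)\Gamma(3-\tau)|\zeta(3-\tau)|}{d}\,u^{\tau-3}.
\end{align*}
\end{Theorem}

\subsection{Discussion}

\paragraph{The known power-law results.}
Taking $a=0$ and $m=1$ in \eqref{full}, and expanding $\Lambda^*$ at $0$, gives \eqref{old}. Other levels $a$ are discussed without proof, on the logarithmic scale, in \cite[Section 1.1]{AHKL}. Formula \eqref{full} settles the upper-tail part of that prediction to all orders. For exact power laws with $\tau\in(3,4)$, the first-order tails of $H$ and $\gamma$, and hence the existence of the limit \eqref{ratio}, are due to \cite{HKL}. For $H$ and $\gamma$ in that case, our contributions are the density, the error bound, and the inequality in Theorem \ref{thm-max}. We know of no earlier exact tail asymptotics for general infinite sequences $(c_i)$, or for $\tau\le3$. Processes with $\tau\in(2,3)$ arise in critical percolation on scale-free configuration models \cite{DHL}.

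\paragraph{Saddle-point methods.}
Theorem \ref{thm-S} is an expansion of Bahadur--Rao type \cite{BR}. Like \cite{AHKL}, we prove it by tilting and Fourier inversion. Iksanov and Wachtel \cite{IW} treat random Dirichlet series with i.i.d.\ coefficients in a similar way. We use the exact saddle point, and our estimates do not require its order of magnitude. This matters because $\lambda/u\to\infty$ when $\tau\le3$.

\paragraph{Ballot theorems.}
The proof in \cite{HKL} follows the tilted path through its initial, middle and final stretches. We instead condition on the set of clocks that have rung, and compare with Tak\'acs' ballot theorem \cite{Tak}. This gives a two-sided substitute for Kendall's identity, valid at every time (Proposition \ref{prop-kendall}). For equal weights, the factor $1-w$ appears in Stepanov's formula for the probability that a random graph is connected \cite{Step}; see \cite{CS} for a derivation through inhomogeneous bridges. De Ambroggio and Roberts \cite{DR} used ballot estimates to bound Erd\H{o}s--R\'enyi cluster tails.

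\paragraph{The Erd\H{o}s--R\'enyi case.}
Hitting times of Brownian motion with parabolic drift were studied in \cite{HJL}. Setting $\kappa=1$ and, formally, all $c_i=0$ gives $\Phi=u(u-2\beta)^2/8$, $\sigma^2=u$ and $\mu=u/2$. The main term of \eqref{tail} becomes $\sqrt{u/(8\pi)}\,\e^{-\Phi}/\Phi'$. This is Pittel's formula with the constant as corrected by Roberts \cite[Theorem 1(b)]{Rob}.

\paragraph{Limitations.}
All our tail asymptotics concern the limiting objects and not finite graphs. We do not claim that (A2) is the weakest possible condition, or that the error in Theorem \ref{thm-H} is optimal.

\section{Overview of results}

The proofs have two ingredients: local estimates for $\SS_u$ under a tilted measure, and bounds on the law of $H$ in terms of the process at a single time. We state both here. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the parameters in \eqref{S}, on $\theta_0$, and on the order of an expansion, but not on $u$, $\lambda$ or $i$.

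\subsection{The variational problem}

By independence,
\begin{equation}\label{K}
K(u,\lambda)=\lambda(c_1+\beta u)+\tfrac12\kappa u\lambda(\lambda-u)+\sum\Big[\log\big(\e^{-y_i}+\e^{\lambda c_i}(1-\e^{-y_i})\big)-\lambda c_iy_i\Big].
\end{equation}
The summand is an analytic function of $(y_i,\lambda c_i)$ that vanishes to third order at the origin. Hence $K$ is analytic and may be differentiated termwise. Using the notation \eqref{pi} for general $\lambda$, we get
\begin{equation}\label{dK}
\partial_\lambda K=c_1+\beta u+\kappa u(\lambda-\tfrac u2)+\sum c_i(p_i-y_i),\qquad\sigma^2=\kappa u+\sum c_i^2p_iq_i .
\end{equation}

\begin{Lemma}[Existence of the tilt]\label{lem-tilt}
The function $\lambda\mapsto\partial_\lambda K(u,\lambda)$ increases strictly to $\infty$, and $\partial_\lambda K(u,u/4)<0$ for all large $u$. Thus, for large $u$ and all $z\ge0$, $\lambda(u,z)$ exists, is unique, and exceeds $u/4$.
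\end{Lemma}

\subsection{Properties of the process under the tilted measure}\label{sec-tilted}

Let $\widetilde\prob$ have density $\e^{\lambda\SS_u-K(u,\lambda)}$ with respect to $\prob$. Under $\widetilde\prob$ the variables $W_u$ and $\II_i(u)$ remain independent, $W_u$ is normal with variance $u$, and $\II_i(u)$ has mean $p_i$. The mean of $\SS_u$ is $z=\partial_\lambda K(u,\lambda)$. Everything in this subsection holds for large $u$, uniformly in $\lambda\ge\theta_0u$. Put
\[
\ell=5\lambda^{-1}\log\lambda,\qquad\text{so that}\qquad\ell/\sigma=5\eta .
\]
The next lemma shows that jumps larger than $\ell$ contribute almost nothing to the fluctuations.

\begin{Lemma}[Variance and large jumps]\label{lem-cum}\ \\
{\rm(a)} $p_i\le C\min(1,\lambda c_i)$ and $c_iq_i\le\ell$ for all $i$. If $c_i\le1/\lambda$, then $p_iq_i\ge cy_i$. If $c_i>\ell$, then $q_i\le\frac14$.\\
{\rm(b)} $cu\lambda^\delta\le N\le C\lambda^3$.\\
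{\rm(c)} For fixed $r\ge2$, we have $\sum_{c_i>\ell}c_i^rq_i\le C\lambda^{-r}$ and $\sum c_i^rp_iq_i\le C\sigma^2\ell^{r-2}$.
\end{Lemma}

Define polynomials $P_k$ and numbers $b_k$ by the following identity of formal power series in $\xi$:
\begin{equation}\label{bk}
\sum_{k\ge0}P_k(v)\xi^k=\frac{\exp\big(\sum_{r\ge3}\rho_r\xi^{r-2}v^r/r!\big)}{1+\xi v/\sqrt N},\qquad b_k=\int_\R P_{2k}(\ii t)\frac{\e^{-t^2/2}}{\sqrt{2\pi}}\,dt .
\end{equation}

\begin{Proposition}[Density of $\SS_u$ near its tilted mean]\label{prop-local}
The variable $\SS_u-z$ has a continuous density $\tilde f$ under $\widetilde\prob$, and a continuous density $\tilde f_i$ under $\widetilde\prob(\,\cdot\mid\II_i(u)=1)$. Moreover:\\
{\rm(a)} $b_0=1$, $b_k=O(\eta^{2k})$, and for fixed $m\ge1$,
\[
\int_0^\infty\e^{-\lambda v}\tilde f(v)\,dv=\frac1{\sqrt{2\pi N}}\Big(\sum_{k=0}^{m-1}b_k+O(\eta^{2m})\Big).
\]
{\rm(b)} Both $\tilde f(0)$ and $\tilde f_i(0)$ equal $(2\pi\sigma^2)^{-1/2}(1+O(\eta))$, uniformly in $i$.
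\end{Proposition}

\subsection{Ballot bounds}

Let $\EE(y)=\min_{h\in[0,1]}(h+\e^{-h^2y})$. This function is continuous, and $\EE(y)\le\sqrt{y^{-1}\log y}+y^{-1}$ for $y\ge1$.

\begin{Lemma}[Ballot inequality for exponential clocks]\label{lem-ballot}
Let $y_0,\dots,y_n$ be any positive numbers, with sum $D$. Let $U_1,\dots,U_n$ be independent, where $U_i$ has density $y_i\e^{-y_is}/(1-\e^{-y_i})$ on $[0,1]$. Put
\[
Y_s=y_0+\sum_{i=1}^ny_i\indic{U_i\le s}-Ds,\qquad M=y_0+\sum_{i=1}^ny_i(1-w(y_i)).
\]
Then
\[
(1-\EE(y_0))\frac MD\le\prob\big(Y_s>0\text{ for all }s\in[0,1)\big)\le\frac MD .
\]
\end{Lemma}

The relative error depends on $y_0$ alone, so the lemma survives the passage to infinitely many jumps. To state the result, write
\[
V_t=\SS_t-c_1,\qquad R_u=\tfrac12\kappa u^2+\sum c_i(1-w_i)\II_i(u).
\]

\begin{Proposition}[Two-sided bound on the density of $H$]\label{prop-kendall}
For $u>0$, the measure $B\mapsto u^{-1}\expec[(R_u-V_u)\indic{-V_u\in B}]$ on $(0,\infty)$ has a density $x\mapsto k(x,u)$, and $k$ is jointly continuous. On $(0,\infty)$, the law of $H$ has a density $f_H$ with
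\[
(1-\EE(c_1u))\,k(c_1,u)\le f_H(u)\le k(c_1,u)\qquad\text{for all }u>0.
\]
\end{Proposition}

Lemmas \ref{lem-tilt} and \ref{lem-cum} are proved in Section \ref{sec3}, Proposition \ref{prop-local} in Section \ref{sec4}, and the ballot bounds in Section \ref{sec5}. The theorems are deduced in Sections \ref{sec6} and \ref{sec7}.

\section{The tilted measure: proof of Lemmas \ref{lem-tilt} and \ref{lem-cum}}\label{sec3}

\begin{proof}[Proof of Lemma \ref{lem-tilt}]
If $\kappa=0$, then (A2) gives $\sum_{c_i\le\vep}c_i\ge\vep^{-2}\sum_{c_i\le\vep}c_i^3\ge c\vep^{-\delta}$ for small $\vep$. So $\kappa>0$ or $\sum c_i=\infty$, and in particular $\sigma^2>0$. By \eqref{dK},
\[
\partial_\lambda K(u,\lambda)-\partial_\lambda K(u,0)=\kappa u\lambda+\sum c_i(\e^{-y_i}-q_i).
\]
This tends to $\infty$ with $\lambda$, by monotone convergence.

Now take $\lambda=u/4$. We claim that $p_i\le y_i$, for which we may assume $y_i<1$. Since $(\e^y-1)/y=\e^{y/2}\sinh(y/2)/(y/2)\le\e^{y/2+y^2/24}$, we have $p_i/q_i\le y_i\e^{y_i}\le y_i/(1-y_i)$, which proves the claim. In the identity
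\[
u^{-1}\partial_\lambda K(u,u/4)=c_1/u+\beta-\kappa u/4-\sum c_i^2(1-p_i/y_i),
\]
each factor $1-p_i/y_i$ is therefore nonnegative, and it tends to $1$ as $u\to\infty$. By Fatou's lemma and (A1), the right side is eventually negative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-cum}]
If $c_i\le1/\lambda$, then $y_i\le\lambda c_i/\theta_0\le1/\theta_0$, so $y_i\le p_i/q_i\le Cy_i\le C$. This gives $p_i\le C\lambda c_i$ and $p_iq_i\ge cy_i$. For all $i$ and $u\ge1$,
\begin{equation}\label{qi}
q_i\le\e^{-\lambda c_i}/c_i .
\end{equation}
If $c_i>\ell$, then \eqref{qi} gives $c_iq_i\le\lambda^{-5}$ and $q_i\le\lambda^{-4}$. Part (a) follows.

By (a) and (A2), $\sigma^2\ge cu(\kappa+\sum_{c_i\le1/\lambda}c_i^3)\ge cu\lambda^{\delta-2}$. Also $\sigma^2\le\kappa u+C\lambda\sum c_i^3\le C\lambda$. This proves (b).

Finally, \eqref{qi} gives
\[
\sum_{c_i>\ell}c_i^rq_i\le\Big(\sum c_i^3\Big)\lambda^{4-r}\sup_{v\ge5\log\lambda}v^{r-4}\e^{-v}\le C\lambda^{-r}.
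\]
For large $u$ we have $\lambda^{-r}=\sigma^2\lambda^{2-r}/N\le\sigma^2\ell^{r-2}$. The indices with $c_i\le\ell$ contribute at most $\sigma^2\ell^{r-2}$ to $\sum c_i^rp_iq_i$. This proves (c).
\end{proof}

\section{Density of $\SS_u$: proof of Proposition \ref{prop-local}}\label{sec4}

The characteristic function of $\SS_u-z$ under $\widetilde\prob$ is
\[
\chi(s)=\e^{-\kappa us^2/2}\prod_i\e^{-\ii sc_ip_i}(q_i+p_i\e^{\ii sc_i}).
\]

\paragraph{Decay.}
Since $|q+p\e^{\ii v}|^2=1-2pq(1-\cos v)$ when $p+q=1$, we have
\begin{equation}\label{Q}
|\chi(s)|\le\e^{-Q(s)},\qquad Q(s)=\tfrac12\kappa us^2+\sum p_iq_i(1-\cos c_is).
\end{equation}
Conditioning on $\II_i(u)=1$ removes one term from $Q$, and that term is at most $\frac12$. The conditional characteristic function is thus bounded by $\e^{1/2-Q(s)}$.

By Lemma \ref{lem-cum}(b,c), the indices with $c_i>\ell$ contribute at most $C\sigma^2/N\le\sigma^2/2$ to $\sigma^2$. Hence
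\begin{equation}\label{Q1}
Q(s)\ge c\sigma^2s^2\qquad\text{for }|s|\le1/\ell .
\end{equation}
For $|s|>1/\ell$, put $\bar s=\max(\lambda,|s|)$ and keep only the indices with $c_i\le1/\bar s$. Lemma \ref{lem-cum}(a) and (A2) give
\[
Q(s)\ge cus^2\bar s^{\,\delta-2}\ge c\bar s^{\,\delta}/(\log\lambda)^2\ge c\bar s^{\,\delta/2}.
\]
It follows that, for every $j$,
\begin{equation}\label{Q2}
\int_{|s|>1/\ell}(1+|s|)\e^{-Q(s)}ds=O(\lambda^{-j}).
\end{equation}
So $\tilde f$ and $\tilde f_i$ exist and are continuously differentiable. By Lemma \ref{lem-cum}(b), both $\sigma$ and $\eta$ lie between fixed powers of $\lambda$, and $\eta\to0$. The contribution of \eqref{Q2} is therefore negligible in all estimates below.

\paragraph{Expansion near the origin.}
For $|s|\le1/\ell$ we have $|q_i+p_i\e^{\ii sc_i}|\ge\frac12$. Indeed, the real part is at least $\cos1$ if $c_i\le\ell$, and $q_i\le\frac14$ otherwise. The second derivative of $v\mapsto\log(q+p\e^v)$ is $pq\e^v/(q+p\e^v)^2$. For $r\ge2$, its $r$th derivative at these points is thus $O(pq)$. Lemma \ref{lem-cum}(c) now gives
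\[
|(\log\chi)^{(r)}(s)|\le C\sigma^2\ell^{r-2}\qquad\text{for }r\ge3,\ |s|\le1/\ell.
\]
In particular $\rho_r=O(\eta^{r-2})$. The coefficients of $P_k$ are then $O(\eta^k)$, and $b_k=O(\eta^{2k})$. For $|t|\le\eta^{-1/4}$, Taylor's formula gives
\begin{equation}\label{taylor}
\log\chi(t/\sigma)=-\frac{t^2}2+\sum_{r=3}^{2m+1}\frac{\rho_r(\ii t)^r}{r!}+O(\eta^{2m}|t|^{2m+2}).
\end{equation}
In the generating function in \eqref{bk}, take $v=\ii t$ and keep only the terms with $r\le2m+1$. This does not change $P_0,\dots,P_{2m-1}$. The resulting function of $\xi$ is analytic and bounded by $C$ on the disc $|\xi|\le(2\eta(1+|t|)^3)^{-1}$, whose radius exceeds $2$ for large $u$. Evaluating it at $\xi=1$ and using Cauchy's estimates, we obtain
\begin{equation}\label{edge}
\frac{\chi(t/\sigma)}{1+\ii t/\sqrt N}=\e^{-t^2/2}\Big(\sum_{k=0}^{2m-1}P_k(\ii t)+O\big(\eta^{2m}(1+|t|)^{6m}\big)\Big),\qquad|t|\le\eta^{-1/4}.
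\end{equation}

\paragraph{Proof of (a).}
By Fourier inversion and Fubini's theorem,
\[
\int_0^\infty\e^{-\lambda v}\tilde f(v)\,dv=\frac1{2\pi}\int_\R\frac{\chi(s)}{\lambda+\ii s}\,ds=\frac1{2\pi\sqrt N}\int_\R\frac{\chi(t/\sigma)}{1+\ii t/\sqrt N}\,dt .
\]
By \eqref{Q1} and \eqref{Q2}, the range $|t|>\eta^{-1/4}$ contributes $O(\eta^{2m})$ to the last integral. On the remaining range insert \eqref{edge}, and then extend the integral to $\R$ at a further cost $O(\eta^{2m})$. The polynomial $P_k$ has the parity of $k$, so the odd terms integrate to zero. This proves (a).

\paragraph{Proof of (b).}
The same argument without the denominator, with $m=1$, gives $\tilde f(0)=(2\pi\sigma^2)^{-1/2}(1+O(\eta^2))$. By \eqref{Q1} and \eqref{Q2},
\[
\sup|\tilde f_i'|\le C\int_\R|s|\e^{-Q(s)}ds\le C\sigma^{-2}.
\]
Conditioning on $\II_i(u)$ shows that $\tilde f(0)=p_i\tilde f_i(0)+q_i\tilde f_i(c_i)$. Therefore, by Lemma \ref{lem-cum}(a),
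\[
|\tilde f(0)-\tilde f_i(0)|\le Cq_ic_i\sigma^{-2}\le C\ell\sigma^{-2}\le C\eta/\sigma .
\]
This proves (b).\qed

\section{Ballot bounds: proof of Lemma \ref{lem-ballot} and Proposition \ref{prop-kendall}}\label{sec5}

\begin{proof}[Proof of Lemma \ref{lem-ballot}]
We use the following form of Tak\'acs' ballot theorem \cite{Tak}. If the $U_i$ are replaced by independent uniform variables on $[0,1]$, then $Y$ is positive on $[0,1)$ with probability $y_0/D$.

For $h\in(0,1]$, let
\[
\omega_i(h)=\frac{\prob(U_i>1-h)}h=\frac{\e^{y_ih}-1}{h(\e^{y_i}-1)},\qquad\text{and let}\quad\omega_i(0)=w(y_i).
\]
This is a power series in $h$ with positive coefficients, so it is increasing and convex. Since $\omega_i(1)=1$, convexity gives $1-\omega_i(h)\ge(1-h)(1-w(y_i))$.

Let $U_i^h$ be uniform on $[0,1]$ with probability $\omega_i(h)$, and equal to $0$ otherwise. Construct $U_i$ and $U_i^h$ as quantile transforms of one uniform variable, independently for different $i$. Let $Y^h$ be defined like $Y$, but from the $U_i^h$. Conditioning on $\{i\colon U_i^h=0\}$ and applying the ballot theorem, we get
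\begin{equation}\label{mixed}
\prob(Y^h>0\text{ on }[0,1))=\frac1D\Big(y_0+\sum_{i=1}^ny_i(1-\omega_i(h))\Big)\ge(1-h)\frac MD,
\end{equation}
with equality when $h=0$.

For $r\in[0,1]$ we have $\prob(U_i>1-r)=r\omega_i(r)$ and $\prob(U_i^h>1-r)=r\omega_i(h)$. As $\omega_i$ is increasing, $Y\le Y^0$ on $[0,1]$, and this proves the upper bound. For the same reason $Y\ge Y^h$ on $[1-h,1]$, so that
\begin{equation}\label{end}
\prob(Y>0\text{ on }[1-h,1))\ge(1-h)M/D .
\end{equation}

Fix $h\in(0,1)$. On $[0,1-h]$ consider the bounded process
\[
Z_s=\frac{Y_s}{1-s}=D-\frac1{1-s}\sum_{i=1}^ny_i\indic{U_i>s}.
\]
While $U_i>s$, the index $i$ contributes a drift $-y_i/(1-s)^2$ to $Z$. It also causes a jump of size $y_i/(1-s)$ at rate $y_i/(1-\e^{-y_i(1-s)})$. Writing $r=h^2/(1-s)^2\le1$, the compensator of $\e^{-h^2Z_s}$ therefore has derivative
\[
\e^{-h^2Z_s}\sum_{i\colon U_i>s}y_i\Big(r-\frac{1-\e^{-ry_i(1-s)}}{1-\e^{-y_i(1-s)}}\Big).
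\]
Each term is nonpositive, because $v\mapsto1-\e^{-v}$ is concave. So $\e^{-h^2Z_s}$ is a positive supermartingale started from $\e^{-h^2y_0}$. The maximal inequality gives
\begin{equation}\label{start}
\prob(Y>0\text{ on }[0,1-h])\ge1-\e^{-h^2y_0}.
\end{equation}
The events in \eqref{end} and \eqref{start} are both decreasing in the independent variables $U_1,\dots,U_n$. By Harris' inequality \cite{Har} they are positively correlated. Their intersection thus has probability at least $(1-h-\e^{-h^2y_0})M/D$. Optimizing over $h$ proves the lower bound.
\end{proof}

To pass to the limit we vary the starting point. For $x>0$ let $H_x=\inf\{t\colon V_t\le-x\}$. Since $V$ has no negative jumps, $V_{H_x}=-x$ when $H_x<\infty$, and $H=H_{c_1}$.

\begin{Lemma}[Continuity in the starting point]\label{lem-cont}
For each $x>0$, a.s.\ $H_{x-}=H_x=H_{x+}$.
\end{Lemma}

\begin{proof}
We use the comparison with a L\'evy process from \cite{AL,BHL}. Let $T_i$ be the first point of a Poisson process $\Pi_i$ of rate $c_i$, and let
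\[
L_t=\beta t+\sqrt\kappa\,W_t+\sum c_i(\Pi_i(t)-c_it).
\]
Then $L-V$ is nondecreasing, and every jump time of $V$ is a jump time of $L$. On $\{H_{x-}<\infty\}$, the stopping times $H_{x'}$ increase strictly to $H_{x-}$ as $x'\uparrow x$. By quasi-left-continuity, $L$ is a.s.\ continuous at $H_{x-}$, and hence so is $V$. Thus $V_{H_{x-}}=-x$ and $H_{x-}=H_x$.

By (A1), $L$ is not a subordinator. A L\'evy process without negative jumps that is not a subordinator enters $(-\infty,0)$ immediately \cite[Theorem VII.1]{Ber}. We have $V_{H_x+t}-V_{H_x}\le L_{H_x+t}-L_{H_x}$ on $\{H_x<\infty\}$. The strong Markov property therefore gives $H_{x+}=H_x$.
\end{proof}

Let $(a_j)_{j\in J_n}$ be the list of the positive numbers among $c_2,\dots,c_n$, together with $n^3$ copies of $\kappa^{1/3}/n$ if $\kappa>0$. Give them independent exponential clocks $T_j$ with rates $a_j$, and put
\[
d_n=\sum_{j\in J_n}a_j^2-\beta,\qquad V^n_t=\sum_{j\in J_n}a_j\indic{T_j\le t}-d_nt,\qquad R^n_u=\sum_{j\in J_n}a_j(1-w(ua_j))\indic{T_j\le u}.
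\]
By (A1), $d_n>0$ for large $n$. Let $H^n_x$ be the time at which $V^n$ first reaches $-x$.

\begin{Lemma}[Finite approximation]\label{lem-approx}
For fixed $u>0$, $(V^n_u,R^n_u)$ converges in law to $(V_u,R_u)$, and $(R_u^n)_n$ is uniformly integrable. For fixed $x>0$, $H^n_x$ converges in law to $H_x$ on $[0,\infty]$. The last statement remains true if $d_n$ is replaced by $d_n+o(1)$.
\end{Lemma}

\begin{proof}
Use the original clocks for $c_2,\dots,c_n$. For a clock $T$ of rate $a$,
\[
a(\indic{T\le t}-at)=a\big(\indic{T\le t}-a(t\wedge T)\big)-a^2(t-T)_+ .
\]
The first term on the right is a martingale with bracket $a^3(t\wedge T)$. The process $a^2(t-T)_+$ is nondecreasing, with mean at most $a^3t^2/2$. By Doob's inequality, the part of the series in \eqref{S} with $i>n$ tends to $0$ locally uniformly in probability.

For the $n^3$ equal weights, the total bracket tends to $\kappa t$ and the jump size tends to $0$. The total nondecreasing part has mean tending to $\kappa t^2/2$ and variance tending to $0$. By the martingale functional central limit theorem, the contribution of these weights converges in law to $\sqrt\kappa\,W_t-\kappa t^2/2$. We may therefore couple the processes so that $V^n\to V$ locally uniformly in probability. A change of $d_n$ by $o(1)$ does not affect this. Lemma \ref{lem-cont} then gives $H^n_x\to H_x$ in probability.

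Finally, $0\le1-w(y)\le y/2$, and $1-w(y)\sim y/2$ as $y\downarrow0$. So the contribution of $c_2,\dots,c_n$ to $R^n_u$ converges in $L^1$ to the series in $R_u$. The contribution of the equal weights has mean tending to $\kappa u^2/2$ and variance tending to $0$. Thus $R^n_u\to R_u$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-kendall}]
The bound \eqref{Q} and its conditional version also hold for $\lambda=0$. In that case, for $u$ in a compact subset of $(0,\infty)$, we have $p_iq_i=\e^{-y_i}(1-\e^{-y_i})\ge cc_i$. By (A2), $Q(s)\ge c|s|^\delta$ for large $|s|$. Hence $-V_u$ has a density $\varphi(x,u)$, and a density $\varphi_i(x,u)$ given $\II_i(u)=1$. These are jointly continuous, and they are bounded uniformly in $i$ and $x$, locally uniformly in $u$. Consequently
\[
k(x,u)=\frac1u\Big[(x+\tfrac12\kappa u^2)\varphi(x,u)+\sum c_i(1-w_i)(1-\e^{-y_i})\varphi_i(x,u)\Big]
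\]
is the required density. It is jointly continuous because the $i$th coefficient is at most $u^2c_i^3/2$.

Let $g\ge0$ be continuous with compact support in $(0,\infty)^2$. The path $V^n$ has finitely many jumps, all upward, and has slope $-d_n$ between them. The substitution $x=-V^n_u$ along the times at which it attains a new minimum gives
\begin{equation}\label{ladder}
\int_0^\infty g(x,H^n_x)\,dx=d_n\int_0^\infty g(-V^n_u,u)\indic{V^n_t>V^n_u\text{ for all }t<u}\,du .
\end{equation}
Fix $u$ and condition on $A=\{j\colon T_j\le u\}$. This determines $R^n_u$ and $x=-V^n_u$, and only $x>0$ matters. Given $A$, the process
\[
u(V^n_{us}-V^n_u)=ux+\sum_{j\in A}ua_j\indic{T_j/u\le s}-u^2d_ns,\qquad s\in[0,1],
\]
is the process $Y$ of Lemma \ref{lem-ballot}, with $y_0=ux$ and jump sizes $ua_j$, $j\in A$. Here $D=u^2d_n$ and $M=u(x+R^n_u)$. So $d_n$ times the conditional probability of the event in \eqref{ladder} lies between
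\[
(1-\EE(ux))\frac{x+R^n_u}u\qquad\text{and}\qquad\frac{x+R^n_u}u .
\]
Take expectations in \eqref{ladder} and let $n\to\infty$. Lemma \ref{lem-approx} and bounded convergence apply, since $\expec[R^n_u]\le Cu^2$. We obtain
\[
\iint g(x,u)(1-\EE(ux))k(x,u)\,dx\,du\le\int\expec[g(x,H_x)]\,dx\le\iint g(x,u)k(x,u)\,dx\,du .
\]
Now take $g(x,u)=g_1(x)g_2(u)$, and let $g_1$ run through an approximate identity at $c_1$. The function $x\mapsto\expec[g_2(H_x)]$ is continuous by Lemma \ref{lem-cont}. Hence
\[
\int g_2(u)(1-\EE(c_1u))k(c_1,u)\,du\le\expec[g_2(H)]\le\int g_2(u)k(c_1,u)\,du
\]
for every continuous $g_2\ge0$ with compact support in $(0,\infty)$. This proves the proposition.
\end{proof}

\section{Tail asymptotics: proof of Theorems \ref{thm-S}, \ref{thm-H} and \ref{thm-max}}\label{sec6}

\paragraph{Proof of Theorem \ref{thm-S}.}
By Lemma \ref{lem-tilt}, the stated range of $z$ corresponds to $\lambda\ge\theta_0u$, and it contains $[0,\infty)$ for large $u$. By the definition of $\widetilde\prob$,
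\[
\prob(\SS_u>z)=\e^{K(u,\lambda)-\lambda z}\int_0^\infty\e^{-\lambda v}\tilde f(v)\,dv .
\]
Now apply Proposition \ref{prop-local}(a). The bound on $\eta$ follows from Lemma \ref{lem-cum}(b).\qed

\paragraph{Proof of Theorem \ref{thm-H}.}
Take $\lambda=\lambda(u,0)$. This value minimizes $K(u,\cdot)$, so $\Phi\ge0$. Theorem \ref{thm-S} then gives $\prob(H>u)\le\prob(\SS_u>0)\to0$, so $H$ is a.s.\ finite. Also $H>0$, by right-continuity of the paths.

The density $d\prob/d\widetilde\prob=\e^{-\Phi-\lambda\SS_u}$ equals $\e^{-\Phi}$ at $\SS_u=0$. By Proposition \ref{prop-local}(b),
\[
k(c_1,u)=\frac{\e^{-\Phi}}u\Big[(c_1+\tfrac12\kappa u^2)\tilde f(0)+\sum c_i(1-w_i)p_i\tilde f_i(0)\Big]=\frac{\mu\,\e^{-\Phi}}{\sqrt{2\pi}\,\sigma}(1+O(\eta)).
\]
Since $\eta=O(u^{-1/2})$, Proposition \ref{prop-kendall} gives \eqref{dens}.

To integrate \eqref{dens}, we show that $\mu$, $\sigma$ and $\Psi:=\Phi'$ vary slowly compared with $\e^{-\Phi}$. These functions are smooth in $u$ by the implicit function theorem. Since $\partial_\lambda K=0$, we have $\Psi=-\partial_uK+(\lambda/u)\partial_\lambda K$. The partial derivative in $u$ of the logarithm in \eqref{K} is $p_iw_i(1-\e^{-\lambda c_i})/u$. With $\psi(v)=\e^{-v}-1+v$, we find
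\begin{equation}\label{Psi}
\begin{aligned}
\Psi&=\frac{\lambda c_1}u+\frac{\kappa\lambda(\lambda+u)}2+\frac1u\sum p_i\big[\lambda c_i-w_i(1-\e^{-\lambda c_i})\big]\\
&=\lambda\mu+\frac{\kappa\lambda^2}2+\frac1u\sum p_iw_i\psi(\lambda c_i).
\end{aligned}
\end{equation}
All terms in the last line are nonnegative. In particular $\Psi\ge\lambda c_1/u\ge c_1/4$.

Let $o_i=\log(p_i/q_i)$, so that $\partial_\lambda o_i=c_i$ and $\partial_uo_i=c_i+w_i/u$. Differentiating \eqref{dK} in $u$ and subtracting $u^{-1}\partial_\lambda K=0$ gives
\[
-\sigma^2\lambda'=\partial_u\partial_\lambda K=\sum c_i^2p_iq_i-\mu-\frac1u\sum c_ip_i^2w_i .
\]
Here and below, a prime on a quantity depending on $u$ denotes its total derivative in $u$. By Lemma \ref{lem-cum}(a), $\lambda c_ip_i\le C\psi(\lambda c_i)$. Comparing with \eqref{Psi}, we get $|\lambda'|\le1+C\lambda\Psi/N$. Therefore
\begin{equation}\label{Delta}
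\Delta:=\ell(1+|\lambda'|)+\frac1u\le C\Big(\frac{\log u}u+\frac{\Psi\log\lambda}N\Big)\le C\Psi\frac{\log u}u ,
\end{equation}
where we used $\lambda\ge u/4$, $\Psi\ge c_1/4$ and $N\ge cu\lambda^\delta$.

We next bound the derivatives of the factors in \eqref{mu} and \eqref{Psi}. We have $|o_i'|\le c_i(1+|\lambda'|)+1/u$ and $c_iq_i\le\ell$, so
\[
|p_i'|=p_iq_i|o_i'|\le\Delta p_i .
\]
The function $w$ is convex and decreasing with $w(0)=1$, so $|w_i'|\le(1-w_i)/u$. Also $0\le v\frac d{dv}\psi(v)\le2\psi(v)$ and $|\lambda'|\le\Delta\lambda$. Thus every factor in \eqref{mu} and in the last line of \eqref{Psi} has logarithmic derivative $O(\Delta)$, with the possible exception of the factor $w_i$ in \eqref{Psi}. The terms in which $w_i$ is differentiated total at most
\[
\frac1u\sum p_i|w_i'|\psi(\lambda c_i)\le\frac\lambda{u^2}\sum c_ip_i(1-w_i)\le\frac{\lambda\mu}u\le\Delta\Psi .
\]
Hence $|\mu'|\le C\Delta\mu$ and $|\Psi'|\le C\Delta\Psi$. By Lemma \ref{lem-cum}(c) with $r=3$, we also have
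\[
|(\sigma^2)'|\le\kappa+\sum c_i^2p_iq_i|o_i'|\le C\Delta\sigma^2 .
\]

Let $F=\mu\,\e^{-\Phi}/(\sqrt{2\pi}\,\sigma\Psi)$. These bounds and \eqref{Delta} give $F'=-\Psi F(1+O(u^{-1}\log u))$. Since $\Psi\ge c_1/4$, it follows that $F(u)\to0$. By \eqref{dens},
\[
f_H(u)=-F'(u)\Big(1+O\big(\sqrt{u^{-1}\log u}\big)\Big).
\]
Integrating over $(u,\infty)$ proves \eqref{tail}. The last assertion follows from Theorem \ref{thm-S}, because $\{H>u\}\subseteq\{\SS_u>0\}$.\qed

\paragraph{Proof of Theorem \ref{thm-max}.}
As in \cite{HKL}, we compare the largest cluster with the cluster of vertex $1$. We do so in a finite graph. For finitely many masses $x_j>0$ and $\nu>0$, let $G(x,\nu)$ be the graph in which $j$ and $j'$ are joined with probability $1-\e^{-\nu x_jx_{j'}}$, independently for all pairs. We use the following consequence of \cite[Proposition 7]{AL}. Let $\kappa>0$ or $\sum c_i^2=\infty$. Consider a sequence of decreasingly ordered finite mass vectors, write $\Sigma_r=\sum_jx_j^r$, and suppose that
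\[
\Sigma_2\to0,\qquad\Sigma_3/\Sigma_2^3\to\kappa+\sum_{i\ge1}c_i^3,\qquad x_j/\Sigma_2\to c_j\quad\text{for each }j\ge1 .
\]
Then the largest component mass of $G(x,\Sigma_2^{-1}+\beta+c_1^2)$ converges in law to $\gamma$.

Add a vertex $1$ with $a_1=c_1$ to the list $(a_j)_{j\in J_n}$ of Section \ref{sec5}, and put
\[
s_n=c_1^2+\sum_{j\in J_n}a_j^2\to\infty,\qquad x_j=\frac{a_j}{s_n},\qquad\nu_n=s_n+\beta+c_1^2,\qquad r_n=\frac{\nu_n}{s_n}\to1 .
\]
Then $\Sigma_2=1/s_n$, and the three conditions hold after ordering the masses. So the largest component mass $\gamma_n$ of $G(x,\nu_n)$ converges in law to $\gamma$.

Let $M_n$ be the mass of the component of vertex $1$. We explore this component one vertex at a time, using Sellke's construction \cite{Sel} (see also \cite{Lim}). Vertex $j\in J_n$ is declared found as soon as the total mass $v$ of the explored vertices satisfies $T_j\le r_nv$. Since $T_j/r_n$ is exponential with rate $\nu_nx_j$, the lack of memory shows that this reproduces the edge probabilities. The exploration ends when the explored mass equals the mass found. So $M_n$ has the law of the first zero of
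\[
v\mapsto x_1+\sum_{j\in J_n}x_j\indic{T_j\le r_nv}-v.
\]
Equivalently, $r_nM_n$ has the law of $H^n_{c_1}$ with $d_n$ replaced by $s_n/r_n=s_n-\beta-c_1^2+o(1)=d_n+o(1)$. By Lemma \ref{lem-approx}, $M_n$ converges in law to $H$.

Let $B$ be the event that the graph with vertex $1$ deleted has a component of mass greater than $u$. On $B$, given that graph, vertex $1$ is joined to such a component with probability at least $1-\e^{-r_nc_1u}$. On $B^c$, the events $\{M_n>u\}$ and $\{\gamma_n>u\}$ coincide. Hence
\begin{align*}
\prob(\gamma_n>u)\ge\prob(M_n>u)&\ge(1-\e^{-r_nc_1u})\prob(B)+\prob(\gamma_n>u,B^c)\\
&\ge(1-\e^{-r_nc_1u})\prob(\gamma_n>u).
\end{align*}
Letting $n\to\infty$ proves the theorem at all common continuity points of the two limit laws. Right-continuity extends it to all $u>0$.\qed

\section{Power laws: proof of Theorem \ref{thm-power}}\label{sec7}

\paragraph{Proof of part (a).}
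We first sharpen \cite[Lemma 3.4]{AHKL}, using the same splitting of the summand. We claim that for all $r\ge0$ and $j\ge1$, locally uniformly in $\theta>0$,
\begin{equation}\label{EM}
\partial_\theta^r\Big[K(u,\theta u)-n\big(\Lambda(\theta)+\theta\vep_u\big)\Big]=O(n^{-j}).
\end{equation}
The $i$th summand in \eqref{K} is $f(i/n)$, where
\[
f(x)=f_1(x)+\theta x^{-\alpha}-\theta x^{-2\alpha},\qquad f_1(x)=\log\big(1-\e^{-x^{-\alpha}}+\e^{-(1+\theta)x^{-\alpha}}\big),
\]
and $\Lambda(\theta)=\int_0^\infty f(x)\,dx$. The function $g=\partial_\theta^rf_1$ and all its $x$-derivatives vanish as $x\downarrow0$. For large $x$, $g$ is an analytic function of $x^{-\alpha}$ with no constant term, so $g^{(l)}(x)=O(x^{-\alpha-l})$ for every $l\ge0$. In the Euler--Maclaurin formula on $[0,J]$, all boundary terms therefore vanish as $J\to\infty$, and
\[
\limsup_{J\to\infty}\Big|\sum_{i=1}^Jg(i/n)-n\int_0^{J/n}g(x)\,dx\Big|\le Cn^{-j}\int_0^\infty|g^{(j+1)}(x)|\,dx=O(n^{-j}).
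\]
For the function $x^{-s}$ with $s\in(0,1)$, the corresponding difference converges to $n^s\zeta(s)$. Since $n^\alpha=u$,
\[
\sum_{i\ge1}f(i/n)=n\Lambda(\theta)+\theta u\zeta(\alpha)-\theta u^2\zeta(2\alpha)+O(n^{-j}),
\]
and the same holds after differentiating in $\theta$. Now subtract $f(1/n)=\theta u-\theta u^2+f_1(1/n)$, note that $\partial_\theta^rf_1(1/n)=O(u^r\e^{-u})$, and add $\theta u(1+\beta u)$. This proves \eqref{EM}.

Let $z=au^{\tau-2}$ and $\vartheta=\vartheta(a-\vep_u)$. By \eqref{EM} and $\Lambda''>0$, we have $\lambda(u,z)/u=\vartheta+O(n^{-j})$. So Theorem \ref{thm-S} applies for a small enough $\theta_0$. Up to errors $O(n^{-j})$ with $j$ arbitrary,
\[
K-\lambda z=-n\Lambda^*(a-\vep_u),\qquad N=n\vartheta^2\Lambda''(\vartheta),\qquad\rho_r=n^{1-r/2}\frac{\Lambda^{(r)}(\vartheta)}{\Lambda''(\vartheta)^{r/2}}.
\]
By \eqref{bk}, and up to the same errors, $b_k$ is then $n^{-k}$ times a smooth function of $\vartheta$. We apply Theorem \ref{thm-S} with $m+1$ in place of $m$. Since $\eta^{2m+2}=O(n^{-m})$, this gives \eqref{full}.

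For \eqref{ratio} take $a=0$, so that $\lambda/u\to\theta^*$. The terms $y_ip_i(1-w_i)$ and $p_iw_i\psi(\lambda c_i)$ are bounded by $C\min(y_i,y_i^3)$. As $y_i=(i/n)^{-\alpha}$, this bound is a decreasing integrable function of $i/n$. Both sums, divided by $n$, thus converge to the corresponding integrals. It follows that $u^{3-\tau}\mu$ tends to $\tau-1$ times the integral in \eqref{ratio}, and that $u^{2-\tau}\Psi$ has a finite limit. Since $\Phi\sim Iu^{\tau-1}$, this limit is $(\tau-1)I$. Theorem \ref{thm-H} now gives \eqref{ratio}.\qed

\paragraph{Proof of parts (b) and (c).}
Here $\alpha\in[\frac12,1)$. Define
\[
J=\begin{cases}(u\log u)^2,&\alpha=\frac12,\\ \big((1-\alpha)d\cdot u\big)^{1/(1-\alpha)},&\alpha>\frac12,\end{cases}\qquad G=\log\frac{J^\alpha}u,\qquad B=\frac{J^{1-\alpha}}{1-\alpha}.
\]
For $\tau=3$ we have $G=\log\log u$ and $B=2u\log u$. For $\tau<3$ we have $G\sim\frac{3-\tau}{\tau-2}\log u$ and $B=d\cdot u$. In both cases, for fixed $s>0$,
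\begin{equation}\label{sums}
\sum_{i\le sJ}c_i\sim s^{1-\alpha}B,\qquad1+\beta u-u\sum_{i\le sJ}c_i^2\sim-B .
\end{equation}

We first locate the saddle point. Consider any $\lambda\sim(s_0J)^\alpha G$, with $s_0>0$ fixed. Then
\[
y_i=\e^{-G}(J/i)^\alpha,\qquad\lambda c_i=(1+o(1))\,G\,(s_0J/i)^\alpha .
\]
Since $p_i/q_i\ge y_i\e^{\lambda c_i}$, we have $p_i\to1$ uniformly in $i\le sJ$, for each $s<s_0$. For each $s>s_0$ there is $\vep>0$ such that $(\lambda+u)c_i\le(1-\vep)G$ for all $i>sJ$ and large $u$. From $y_i-y_i^2/2\le p_i\le y_i\e^{(\lambda+u)c_i}$ we then get
\begin{equation}\label{small}
\sum_{i>sJ}\big(c_i|p_i-y_i|+\lambda c_i^2p_i\big)\le Cu\lambda\e^{(1-\vep)G}\sum_{i>sJ}c_i^3\le CG\e^{-\vep G}B=o(B).
\end{equation}
Insert \eqref{sums} and \eqref{small} in \eqref{dK}, and let $s$ approach $s_0$ from both sides. This shows that $\partial_\lambda K/B\to s_0^{1-\alpha}-1$. Since $\partial_\lambda K$ is increasing in $\lambda$, we conclude that $\lambda(u,0)\sim J^\alpha G$.

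From now on $\lambda=\lambda(u,0)$, so the above applies with $s_0=1$. The equation $\partial_\lambda K=0$, together with \eqref{sums} and \eqref{small}, gives $\sum_{i\le2J}c_ip_i\sim B$. Consider the sum in the first line of \eqref{Psi}. The indices $i\le2J$ contribute $\lambda B(1+o(1))+O(J)$, and $J=o(\lambda B)$. The bracket in that sum is at most $C\lambda^2c_i^2$, so by \eqref{small} the other indices contribute $o(\lambda B)$. Hence
\[
\Psi\sim\frac{\lambda B}u\sim\frac{JG}{(1-\alpha)u}.
\]
The function $JG$ is regularly varying in $u$ with index $1/(1-\alpha)$, so integration gives $\Phi\sim JG$. By Lemma \ref{lem-cum}(b), $\log N=O(\log u)$. Theorems \ref{thm-S} and \ref{thm-H} now yield
\[
-\log\prob(\SS_u>0)\sim JG,\qquad\prob(H>u\mid\SS_u>0)\sim u\mu/B .
\]

It remains to evaluate $\mu=u^{-1}+u^{-2}\sum y_ip_i(1-w_i)$. Recall that $p_i\to1$ uniformly in $i\le J/2$, and note that $J/u^{\tau-1}=\e^{G/\alpha}\to\infty$.

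For $\tau<3$, the bound $y(1-w(y))\le\min(y,y^2)$ with $y=x^{-\alpha}$ is a decreasing integrable function of $x$. By dominated convergence,
\[
u^{3-\tau}\mu\to(\tau-1)\int_0^\infty\Big(\frac1y-\frac1{\e^y-1}\Big)y^{2-\tau}dy=-(\tau-1)\Gamma(3-\tau)\zeta(3-\tau).
\]
The last step is the classical integral formula for $\zeta$ on $(0,1)$. This proves (c).

For $\tau=3$, the indices $i\le u^2$ contribute at most $u^{-1}\sum_{i\le u^2}c_i=O(1)$ to $\mu$. The indices $i>J/2$ contribute at most $\sum_{i>J/2}c_i^2p_i$, which is $O(1)+o(B/\lambda)=O(1)$ by \eqref{small}. For the remaining indices we use $1-w_i=y_i/2+O(y_i^2)$, and obtain
\[
\mu=\big(\tfrac12+o(1)\big)\sum_{u^2<i\le J/2}\frac1i+O(1)\sim\log\log u .
\]
This proves (b).\qed

\end{document}
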